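\documentclass{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}

\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}

\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fn}{\mathfrak{n}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\ub}{\underline{\beta}}
\newcommand{\HH}{\mathrm{H}}
\newcommand{\St}{\mathrm{St}}
\DeclareMathOperator{\ind}{ind}
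\DeclareMathOperator{\Rind}{Rind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rk}{rk}

\begin{document}

\title[Support Varieties of Induced Modules]{Support Varieties of Induced Modules for Higher Frobenius Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a reductive group in good characteristic $p$, subject to the standard hypotheses. For every $r$ we compute the support variety of $\HH^0(\lambda)$ over the Frobenius kernel $G_{(r)}$ when $\lambda$ lies on no $p^2$-wall, and also when, for each $j$, the roots giving $p^j$-walls through $\lambda$ form a subsystem generated by simple roots. For $SL_3$ and odd $p$ we compute it for all $\lambda$. We also find the support variety of every block of $Dist(G_{(r)})$, for all simply connected simple groups in very good characteristic, and show that it is the support variety of every module of height zero in the block. This settles a question of Sobaje: an induced module has the same support variety as its block when its weight is generic in the block, but not always.
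\end{abstract}

\maketitle

This paper is concerned with the support varieties of the induced modules $\HH^0(\lambda)$ of a reductive group $G$ over its Frobenius kernels $G_{(r)}$. For $r=1$ they were determined by J. Jantzen \cite{J2} in type $A$, and by D. Nakano, B. Parshall and D. Vella \cite{NPV} in all good characteristics. For $r>1$ they were computed for $SL_2$ by A. Suslin, E. Friedlander and C. Bendel \cite{SFB2}. For other groups they have been known, as far as we are aware, only in degenerate cases and for weights small enough for the method of P. Sobaje \cite{So1} to apply. Sobaje found the support varieties of the blocks for $SL_n$ and $Sp_{2n}$ when $p$ exceeds a cubic function of $n$, and he asked whether $\HH^0(\lambda)$ always has the same variety as its block \cite[Remark 4.2]{So1}.

Points of these varieties are $r$-tuples $\ub=(\beta_0,\ldots,\beta_{r-1})$ of commuting $p$-nilpotent elements of $\mathrm{Lie}(G)$. Let $\Phi_{\lambda,j}$ be the set of roots $\alpha$ such that $p^j$ divides $\langle\lambda+\rho,\alpha^\vee\rangle$, and let $\fu_I$ be the nilradical attached to a set $I$ of simple roots. Our main result, Theorem \ref{main}, holds for all good primes, and it contains the following two cases. If $\Phi_{\lambda,2}$ is empty and $\Phi_{\lambda,1}$ is conjugate to the subsystem generated by $I$, then
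$$V_{G_{(r)}}(\HH^0(\lambda))=\{\ub\mid \beta_{r-1}\in G\cdot\fu_I\}.$$
If each $\Phi_{\lambda,j}$ is generated by a set $I_j$ of simple roots, then
$$V_{G_{(r)}}(\HH^0(\lambda))=G\cdot\{\ub\mid \beta_{r-j}\in\fu_{I_j}\text{ for }1\le j\le r\}.$$
The first formula comes from a statement about arbitrary modules (Proposition \ref{rank} and Theorem \ref{block}): a module whose dimension has the least $p$-adic valuation occurring in its block has the full variety of the block. This also extends Sobaje's description of the block varieties to all types and all very good primes. Corollary \ref{question} answers his question, and Corollary \ref{finite} gives the rank varieties of all restricted induced modules over the finite Chevalley groups, for $p$ at least the Coxeter number.

We do not obtain a formula for every weight of every group. Theorem \ref{main} leaves out those $\lambda$ for which, for some $s<r$, the system $\Phi_{\lambda,s}$ is not generated by simple roots and $\Phi_{\lambda,s+1}$ is non-empty. In Section 6 we treat these remaining weights for $SL_3$. The answer there depends on the $p$-adic digits of $\lambda$, so no formula involving only the systems $\Phi_{\lambda,j}$ can hold for all weights.

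We depend throughout on the theory of one-parameter subgroups in \cite{SFB1}, \cite{SFB2}, and on the exponential map of \cite{So2}, \cite{So3}. Our upper bounds follow the strategy of \cite{NPV}. The lower bound in \cite{NPV} is a dimension count inside an irreducible variety. For $r>1$ the varieties are in general reducible, so we use instead the homology of a nilradical, localized at one central character of the Levi factor. The two facts about this homology which we need, Theorem \ref{kostant} and Lemma \ref{morita}, are close relatives of the singular localization theorem of R. Bezrukavnikov, I. Mirkovi\'c and D. Rumynin \cite{BMR}, and of the induction and formality theorems of P. Achar and S. Riche \cite{AR}. The latter are proved for $p$ greater than the Coxeter number, and go back to \cite{ABG}. We give direct proofs, valid for all good primes.

\section{Preliminaries}

The ground field $k$ is algebraically closed, of characteristic $p>0$, and $v_p$ denotes the $p$-adic valuation.

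\subsection{Representations of $G$}
Let $G$ be a connected reductive group, split over $\mathbb{F}_p$, with Frobenius morphism $F$ and Lie algebra $\fg$. We impose the \textit{standard hypotheses}: the derived group is simply connected, $p$ is good, and $\fg$ has a non-degenerate $G$-invariant bilinear form. They hold for $GL_n$ and for simply connected simple groups in very good characteristic, and they pass to Levi subgroups. Statements about induced modules for $GL_n$ imply the same statements for $SL_n$.

Fix a maximal torus $T$, with roots $\Phi$, simple roots $\Pi$ and Weyl group $W$. Let $h$ be the Coxeter number. The Borel subgroup $B=TU$ corresponds to the negative roots, and its Lie algebra is $\fb=\ft\oplus\fn$. A subset $I\subseteq\Pi$ determines $\Phi_I$, $W_I$, and a parabolic subgroup $P_I\supseteq B$ with Levi factor $L_I$ and Lie algebra $\fp_I=\fl_I\oplus\fu_I$. Choose $\rho\in X(T)$ with $\langle\rho,\alpha^\vee\rangle=1$ for all $\alpha\in\Pi$, and put $w\cdot\lambda=w(\lambda+\rho)-\rho$ and
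$$\Phi_{\lambda,j}=\{\alpha\in\Phi\mid\langle\lambda+\rho,\alpha^\vee\rangle\in p^j\mathbb{Z}\}.$$

We write $\HH^0_I(\lambda)=\ind_B^{P_I}k_\lambda$; it is inflated from $L_I$. The Euler characteristic of the complex $\Rind_B^{P_I}k_\lambda$ is the Weyl character $\chi_I(\lambda)$. We drop the subscript when $I=\Pi$, and put $\St=\HH^0((p-1)\rho)$.

Suppose that $P=P_I$ and $\langle\nu+\rho,\alpha^\vee\rangle=p$ for all $\alpha\in I$. Then $\HH^0_I(\nu)$ is the Steinberg module of $L_I$, twisted by a character. Its restriction to $P_{(1)}B$ is $\ind_B^{P_{(1)}B}k_\nu$, and so for any $B$-module $E$ we have \cite[II.3.18--19]{J1}
\begin{equation}\label{AH}
\Rind_B^{P}(k_\nu\otimes E^{(1)})\cong\HH^0_I(\nu)\otimes(\Rind_B^{P}E)^{(1)}.
\end{equation}

\subsection{Enveloping Algebras}
Let $\cU(\fg)$ be the enveloping algebra and $\cU_0(\fg)$ the restricted one. The Harish-Chandra map identifies $Z_G=\cU(\fg)^G$ with the polynomial functions on $\ft^*$ invariant under the dot action; an element $z$ acts on a module of highest weight $\xi$ by $z(\xi)$ \cite[\S 9]{J3}.

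Under our hypotheses the centralizer in $G$ of an element of $\ft\cong\ft^*$ is a Levi subgroup (see \cite{St}). We use this in two ways.
\begin{enumerate}[(A)]
\item $\Phi_{\lambda,1}$ is $W$-conjugate to some $\Phi_I$, and its Weyl group consists of all $w\in W$ with $w\cdot\lambda\in\lambda+pX(T)$.
\item For each $I$ there is an element $t_I\in\ft$ with centralizer $L_I$.
\end{enumerate}

\subsection{Support Varieties}
For a restricted subalgebra $\mathfrak{h}\subseteq\fg$, let $C_r(\mathfrak{h})$ be the variety of commuting tuples $\ub=(\beta_0,\ldots,\beta_{r-1})$ in $\mathfrak{h}$ with all $\beta_i^{[p]}=0$. By \cite[\S 4]{So2} and \cite{So3} there is a $G$-equivariant morphism $\exp:C_1(\fg)\to G$, defined over $\mathbb{F}_p$, with the following properties. The map $s\mapsto\exp(sx)$ is a homomorphism with tangent vector $x$, and commuting elements have commuting exponentials. Moreover, the formula
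$$\exp_{\ub}(s)=\exp(s\beta_0)\exp(s^p\beta_1)\cdots\exp(s^{p^{r-1}}\beta_{r-1})$$
gives a bijective morphism from $C_r(\fg)$ to $\Hom(\mathbb{G}_{a(r)},G)$.

The groups $P_I$ and $L_I$, and the projection $P_I\to L_I$, can be described through conjugation by a cocharacter. So $\exp$ carries $C_1(\fp_I)$ into $P_I$ and $C_1(\fl_I)$ into $L_I$, and it commutes with the projection. Removing the factors of $\exp_{\ub}$ one at a time, we see that $C_r(\fp_I)$ and $C_r(\fl_I)$ parametrize the one-parameter subgroups of $P_I$ and $L_I$. For Levi subgroups we always use the restriction of $\exp$.

Let $H$ be one of these groups and let $\ub\in C_r(\mathrm{Lie}(H))$. With $u_0,\ldots,u_{r-1}$ the usual generators of $Dist(\mathbb{G}_{a(r)})$, we let $k[u]/(u^p)$ act on $H_{(r)}$-modules through $u\mapsto d\exp_{\ub}(u_{r-1})$. A complex $X$ of $H_{(r)}$-modules with finite dimensional total homology is \textit{free at $\ub$} if it is quasi-isomorphic over $k[u]/(u^p)$ to a bounded complex of free modules. Equivalently, it is zero in the stable category of $k[u]/(u^p)$ \cite{R}. For a module this just means that it is free. The set of $\ub$ at which $X$ is not free is the support variety $V_{H_{(r)}}(X)$.

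Freeness at $\ub$ passes to cones, shifts and direct summands. By \cite[\S\S 6--7]{SFB2}, the support varieties of non-zero finite dimensional modules are exactly the non-empty closed subsets stable under $t*\ub=(t\beta_0,t^p\beta_1,\ldots,t^{p^{r-1}}\beta_{r-1})$. Such a module is projective if and only if its variety is $\{0\}$, and
\begin{equation}\label{tensor}
V_{H_{(r)}}(X\otimes Y)=V_{H_{(r)}}(X)\cap V_{H_{(r)}}(Y).
\end{equation}
The last formula holds for complexes as well, since in the stable category of $\mathbb{G}_{a(r)}$ they are isomorphic to modules.

For $s\le r$ and $\Pi\supseteq I_1\supseteq\cdots\supseteq I_s$ we put
$$\cV_r(I_1,\ldots,I_s)=G\cdot\{\ub\in C_r(\fn)\mid\beta_{r-j}\in\fu_{I_j}\text{ for }1\le j\le s\}.$$
These sets are stable under $F$. When $s=1$,
\begin{equation}\label{borel}
\cV_r(I)=\{\ub\in C_r(\fg)\mid\beta_{r-1}\in G\cdot\fu_I\}.
\end{equation}
Indeed, the subgroups $\exp(k\beta_i)$ generate a connected unipotent group which fixes $\beta_{r-1}$. It has a fixed point on the projective variety $\{gB\mid g^{-1}\beta_{r-1}\in\fu_I\}$ whenever this variety is non-empty. In the same way, every tuple in $C_r(\fp_I)$ is $P_I$-conjugate to one in $C_r(\fn)$.

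The next lemma is essentially \cite[Theorem 5.4.1]{NPV}.

\begin{lemma}\label{upper}
If $P=P_I$ and $M$ is a finite dimensional $P$-module, then $V_{G_{(r)}}(\Rind_P^GM)\subseteq G\cdot V_{P_{(r)}}(M)$.
\end{lemma}

\begin{proof}
Push the associated sheaf $\cL(M)$ forward along $G/P\to G/G_{(r)}P$. We get a vector bundle on which $G_{(r)}$ acts linearly, and its fibers are the $G$-conjugates of $\ind_{P_{(r)}}^{G_{(r)}}M$. By Shapiro's lemma this module has support inside $V_{P_{(r)}}(M)$. So if $\ub\notin G\cdot V_{P_{(r)}}(M)$, all fibers are free at $\ub$. The sections over an affine open set $O$ are then projective over $k[O][u]/(u^p)$, hence free over $k[u]/(u^p)$. Now compute $\Rind_P^GM$ by a finite \v{C}ech complex.
\end{proof}

\section{The Steinberg module}

For large $p$ the variety of $\St$ is found in \cite{So1} by an estimate on weights. We replace this estimate with a degeneration argument. For a cocharacter $\tau$ of $G$, let $\fg_{\ge i}(\tau)$ be the sum of the $\tau$-weight spaces of $\fg$ of weight at least $i$.

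\begin{lemma}\label{cochar}
Given $\ub\in C_n(\fg)$, there is a cocharacter $\tau$ such that $\beta_i\in\fg_{\ge2p^i}(\tau)$ for all $i$, and all weights of $\tau$ on $\fg$ are at most $2p^n-2$.
\end{lemma}

\begin{proof}
Let $\tau_i$ be a cocharacter associated to $\beta_i$. Then $\beta_i$ has weight $2$, and its centralizer lies in $\fg_{\ge0}(\tau_i)$ \cite[\S 5]{J4}. Since $\beta_i^{[p]}=0$, the weights of $\tau_i$ on $\fg$ are at most $2p-2$ \cite{Se}, \cite{M}.

The filtration defined by a cocharacter is unchanged when we conjugate the cocharacter inside its own parabolic subgroup, and two parabolic subgroups share a maximal torus. So any two cocharacters $\tau,\tau'$ can be moved into one torus without changing their filtrations. Then $\fg_{\ge a}(\tau)\cap\fg_{\ge b}(\tau')\subseteq\fg_{\ge a+b}(\tau+\tau')$, and the largest weight of $\tau+\tau'$ is at most the sum of the two largest weights. Adding $\tau_0,p\tau_1,\ldots,p^{n-1}\tau_{n-1}$ in this way, one at a time, gives $\tau$.
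\end{proof}

\begin{prop}\label{steinberg}
We have $V_{G_{(r)}}(\St)=\{\ub\mid\beta_{r-1}=0\}$. If $r\ge2$ and $N$ is a finite dimensional $G_{(r-1)}$-module, then
$$V_{G_{(r)}}(\St\otimes N^{(1)})=\{\ub\mid\beta_{r-1}=0,\ (F\beta_0,\ldots,F\beta_{r-2})\in V_{G_{(r-1)}}(N)\}.$$
\end{prop}

\begin{proof}
The case $r=1$ is clear, so let $r\ge2$ and write $\ub=(\ub',\beta_{r-1})$. On $\mathbb{G}_{a(r)}$ we have $F\circ\exp_{\ub}=\exp_{F\ub'}\circ F$, and $dF(u_{r-1})=u_{r-2}$. So $N^{(1)}$ is free at $\ub$ if and only if $N$ is free at $F\ub'$. By (\ref{tensor}), the second statement follows from the first.

Suppose that $\ub\in V_{G_{(r)}}(\St)$ and $\beta_{r-1}\ne0$. Take $\tau$ as in Lemma \ref{cochar} for $\ub'$. Let $x$ be the non-zero component of $\beta_{r-1}$ of lowest $\tau$-weight, and let $d<2p^{r-1}$ be this weight. Consider the points
$$t^{-d}*\mathrm{Ad}\,\tau(t^{p^{r-1}})(\ub)\in V_{G_{(r)}}(\St),\qquad t\ne0.$$
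For $i\le r-2$, each component of $\beta_i$ is multiplied by a power of $t$ with exponent at least $p^i(2p^{r-1}-d)>0$. Hence the limit at $t=0$ exists, and it is $(0,\ldots,0,x)$. At this point $u$ acts as $x$. This is a contradiction, as $\St$ is projective over $G_{(1)}$.

Conversely, let $0\ne\ub'\in C_{r-1}(\fg)$, and choose $N$ with support variety $k*F\ub'$. The functor $\Hom_{G_{(1)}}(\St,-)$ takes injective $G_{(r)}$-modules to injective $G_{(r)}/G_{(1)}$-modules, so $\St\otimes N^{(1)}$ is not injective. Its variety therefore has a non-zero point, which by the above must be $t*(\ub',0)$ for some $t\ne0$. Thus $(\ub',0)\in V_{G_{(r)}}(\St)$.
\end{proof}

A module of dimension prime to $p$ is nowhere free. So from (\ref{AH}) and the proposition we recover the calculation in \cite[6.10]{SFB2}. Namely, if $I=\{\alpha\}$, $P=P_I$ and $n=\langle\lambda+\rho,\alpha^\vee\rangle>0$, then
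\begin{equation}\label{rankone}
V_{P_{(r)}}(\HH^0_I(\lambda))=\{\ub\in C_r(\fp_I)\mid\beta_{r-j}\in\fu_I\text{ for }1\le j\le\min(r,v_p(n))\}.
\end{equation}

\begin{prop}\label{linkage}
Suppose that $\Phi_{\nu,1}=\Phi_I$, and let $\mu\in W\cdot\nu+pX(T)$ be dominant. Then $V_{G_{(r)}}(L(\mu))\subseteq\cV_r(I)$, and the character of $L(\mu)$ is an integral combination of the $\chi(\nu')$ with $\nu'\in\nu+pX(T)$.
\end{prop}

\begin{proof}
Let $\nu'\in\nu+pX(T)$. By (\ref{AH}) and Proposition \ref{steinberg} for $L_I$, the cohomology modules of $\Rind_B^{P_I}k_{\nu'}$ are free at every $\ub\in C_r(\fp_I)$ with $\beta_{r-1}\notin\fu_I$. By Lemma \ref{upper}, the support of $\Rind_B^Gk_{\nu'}$ lies in $\cV_r(I)$.

Now take $\nu'$ in $W\cdot\mu$. By strong linkage \cite[II.6.13--16]{J1}, $L(\mu)$ occurs exactly once in the cohomology of $\Rind_B^Gk_{\nu'}$. All other composition factors have smaller highest weights in $W\cdot\nu+pX(T)$. Both statements follow by induction on $\mu$.
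\end{proof}

\section{Homology of the nilradical}

Fix $I\subseteq\Pi$, write $P,L,\fp,\fl,\fu$ without subscripts, and put $d=\dim\fu$. In this section $\lambda$ is any weight with
$$\Phi_{\lambda,1}\subseteq\Phi_I,$$
and $\fm$ is the maximal ideal of $Z_L$ corresponding to $\lambda$. By (A),
\begin{equation}\label{regular}
w\cdot\lambda\in W_I\cdot\lambda+pX(T)\quad\text{only if}\quad w\in W_I.
\end{equation}

For a complex $X$ of $P$-modules, or of $P_{(r)}$-modules, define
$$J(X)=\cU(\fl)_\fm\otimes^{\mathbb{L}}_{\cU(\fp)}X.$$
We compute this by the Chevalley--Eilenberg complex $\cU(\fl)_\fm\otimes\bigwedge^\bullet\fp\otimes X$, with the group acting diagonally. Its homology is $\HH_\bullet(\fu,X)_\fm$. If $X$ is a module which is free at $\ub$, then every term of $J(X)$ is free over $k[u]/(u^p)$, by (\ref{tensor}) and passage to direct limits. Thus for a finite dimensional module $X$,
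\begin{equation}\label{Jsupport}
V_{P_{(r)}}(J(X))\subseteq V_{P_{(r)}}(X).
\end{equation}

\begin{thm}\label{kostant}
Restriction from $G/B$ to $P/B$ induces a quasi-isomorphism
$$J(\Rind_B^Gk_\lambda)\longrightarrow\Rind_B^Pk_\lambda.$$
In particular, if $\lambda$ is dominant, then $\HH_i(\fu,\HH^0(\lambda))_\fm$ is $\HH^0_I(\lambda)$ for $i=0$ and is zero for $i>0$.
\end{thm}

We will use the acyclicity lemma of Peskine and Szpiro \cite{PS} in the following form. Consider a complex of finitely generated projective modules over a regular ring, placed in homological degrees $0,\ldots,d$. If its homology is supported in codimension at least $d$, then it is exact in positive degrees. If its homology is supported in codimension greater than $d$, then it is exact.

\begin{lemma}\label{verma}
Let $g\in G(k)\setminus P(k)$, and let $Z^g$ be the module $\ind_{B_{(1)}}^{G_{(1)}}k_\lambda$ with $x\in\fg$ acting as $\mathrm{Ad}(g)^{-1}x$. Then $\HH_\bullet(\fu,Z^g)_\fm=0$.
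\end{lemma}

\begin{proof}
We place $Z^g$ in a family. Let $\delta$ be the sum of the positive roots. By \cite[II.3.5]{J1}, $Z^1\cong\cU_0(\fg)\otimes_{\cU_0(\fb)}k_{\lambda+\delta}$. Put
$$M=\cU(\fg)\otimes_{\cU(\fb)}k[\ft^*],$$
where $\fn$ acts on $k[\ft^*]$ by zero and $t\in\ft$ acts by the function $\xi\mapsto(\xi+\delta)(t)$. The twist of $M$ by the longest element $w_0$ has highest weight $w_0(\xi+\delta)=w_0\cdot\xi$. So $z\in Z_G$ acts on $M$ by the function $z(\xi)$.

Let $R$ be the polynomial ring generated by $k[\ft^*]$ and the $p$-th powers of the positive root vectors. Then $M$ is free of finite rank over $R$. A closed point of $\operatorname{Spec}R$ is a pair $(\xi,\psi)$, where $\psi\in\fg^*$ is the $p$-character of the fiber. It is subject only to the conditions $\psi(\fn)=0$ and $\psi(t)^p=\xi(t)^p-\xi(t^{[p]})$ for $t\in\ft$. Note that $\psi$ determines $\xi$ up to finitely many choices.

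Let $Y=G\times\operatorname{Spec}R$, with points $(\gamma,\xi,\psi)$. Let $x\in\fg$ act on $k[G]\otimes M$ by $\mathrm{Ad}(\gamma)^{-1}x$, and form the Chevalley--Eilenberg complex $K=\bigwedge^\bullet\fu\otimes k[G]\otimes M$. This is a complex of finite free $k[Y]$-modules in degrees $0,\ldots,d$, on which $\fl$, and hence $Z_L$, acts $k[Y]$-linearly. Its fiber at $y=(g,\lambda,0)$ computes $\HH_\bullet(\fu,Z^g)$.

Let $O$ be the completed local ring of $Y$ at $y$. The image of $O\otimes Z_L$ in the endomorphism ring of $O\otimes_{k[Y]}K$ is finite over $O$, so it is a product of local rings. Let $A$ be the factor belonging to $\fm$, and let $K'$ be the corresponding summand of the complex. It suffices to prove that $K'$ is exact.

We claim that the $p$-th powers of the following equations hold on the support of $\HH_\bullet(K')$:
\begin{equation}\label{equations}
(\gamma\psi)(\fu)=0,\qquad(\gamma\psi)(t_I)=\psi(t_I).
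\end{equation}
For $x\in\fp$ the element $x^p-x^{[p]}$ acts on $K$ by the function $(\gamma\psi)(x)^p$. As $\fu$ acts trivially on homology, this gives the first equation.

For the second, recall that $Z_G$ acts on $\fu$-homology through the inclusion $Z_G\subseteq Z_L$ given by the Harish-Chandra maps. This is the Casselman--Osborne lemma \cite{CO}: it is clear for $\HH_0$, and follows in general on taking a free resolution over $\cU(\fg)$. Let $\mathfrak{q}$ be a prime of $A$ in the support of $\HH_\bullet(K')$. The maps from $Z_L$ and from $k[\ft^*]$ to the domain $A/\mathfrak{q}$ then agree on $Z_G$. Hence there is $v\in W$ such that $z=z(v\cdot\xi)$ in $A/\mathfrak{q}$ for all $z\in Z_L$. Reducing modulo the maximal ideal of $A$ and using (\ref{regular}), we find that $v\in W_I$. So $z=z(\xi)$ in $A/\mathfrak{q}$. For $z=t_I^p-t_I^{[p]}\in Z_L$ this reads $(\gamma\psi)(t_I)^p=\psi(t_I)^p$, and the claim is proved.

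We now count the solutions of (\ref{equations}) with $\gamma\notin P$. Write $\gamma=qwb$, with $q\in P$, $b\in B$ and $w\in W\setminus W_I$. Let $e$ be the number of roots of $\fu$ which $w^{-1}$ makes positive. Then $PwB$ has codimension $d-e$ in $G$. Since $q^{-1}t_I\in t_I+\fu$ and $b^{-1}t_I\in t_I+\fn$, the equations say that $b\psi$ vanishes on
$$\fn+w^{-1}\fu+k(w^{-1}t_I-t_I).$$
By (B), $w^{-1}t_I\ne t_I$, so these are $e+1$ independent conditions on $\psi\in(\fg/\fn)^*$. Therefore the solutions of (\ref{equations}) have codimension at least $d+1$ near $y$, and $K'$ is exact.
\end{proof}

\begin{proof}[Proof of Theorem \ref{kostant}]
Let $f:G/B\to G/G_{(1)}B$ be the projection, and let $\cK=\bigwedge^\bullet\fu\otimes f_*\cL(\lambda)$ be the Chevalley--Eilenberg complex. The algebra $Z_L$ acts on $\cK$ through a finite dimensional quotient. So $\cK_\fm$ is a direct summand, and is a complex of vector bundles in degrees $0,\ldots,d$. Its hypercohomology is the homology of $J(\Rind_B^Gk_\lambda)$.

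The fiber of $f_*\cL(\lambda)$ at $g$ is $Z^g$. By Lemma \ref{verma}, $\cK_\fm$ is exact outside $f(P/B)$, which has codimension $d$. Hence it is a resolution of a coherent sheaf $\mathcal{H}$. Both $\fu$ and $\fm$ annihilate $f_*(\cL(\lambda)|_{P/B})$, so restriction gives an exact sequence
$$0\to\mathcal{N}\to\mathcal{H}\to f_*(\cL(\lambda)|_{P/B})\to0.$$
We must show that $\mathcal{N}=0$.

By Weyl's formula, the Euler characteristic of $\cK$, as a virtual $L$-module, is
$$\chi(\lambda)\prod_{\alpha\in\Phi^+\setminus\Phi_I}(1-e^{-\alpha})=\sum_{w\in W_I\backslash W}\det(w)\,\chi_I(w\cdot\lambda).$$
By (\ref{regular}) its $\fm$-component is $\chi_I(\lambda)$. So $\mathcal{N}$ has Euler characteristic zero. Replacing $\lambda$ by $\lambda+np\rho$ does not change $\fm$, and it tensors $\mathcal{N}$ with the $n$-th power of an ample line bundle. Thus the Hilbert polynomial of $\mathcal{N}$ vanishes, and $\mathcal{N}=0$.
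\end{proof}

Combining the theorem with (\ref{Jsupport}) and Lemma \ref{upper}, we can pass to a Levi subgroup.

\begin{cor}\label{levi}
If $\lambda$ is dominant and $\Phi_{\lambda,1}\subseteq\Phi_I$, then
$$V_{G_{(r)}}(\HH^0(\lambda))=G\cdot V_{P_{(r)}}(\HH^0_I(\lambda)).$$
\end{cor}

The following variant will be needed only in Section 6.

\begin{cor}\label{inverse}
Suppose that some $L$-invariant $t\in\ft$ acts invertibly on $\bigwedge^i\fu$ for all $i>0$. Let $\cE$ be a bounded complex of finite dimensional $B$-modules whose homology has all its weights in $\lambda+pX(T)$. Then $J(\Rind_B^G\cE)\cong\Rind_B^P\cE$ in the derived category, naturally in $\cE$.
\end{cor}

\begin{proof}
Put $Y=\Rind_B^P\cE$. There are natural maps $J(\Rind_B^G\cE)\to J(Y)\leftarrow Y$. To see that they are isomorphisms we may assume that $\cE$ is one-dimensional. The homology modules of $Y$ are then killed by $\fu$ and by $\fm$. The action of $t$ shows that their higher $\fu$-homology has no $\fm$-component, so the second map is an isomorphism. The first is then an isomorphism by Theorem \ref{kostant}.
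\end{proof}

\section{Support Varieties of Blocks}

By (A), every class $W\cdot\lambda+pX(T)$ contains a weight $\nu$ such that, for some $I$,
$$\Phi_{\nu,1}=\Phi_I\quad\text{and}\quad\langle\nu+\rho,\alpha^\vee\rangle=p\ \text{ for }\alpha\in I.$$
Fix such a weight, use it to define $\fm$ and $J$, and put $S=\HH^0_I(\nu)$. By Proposition \ref{steinberg},
\begin{equation}\label{VS}
V_{P_{(r)}}(S)=\{\ub\in C_r(\fp)\mid\beta_{r-1}\in\fu\}.
\end{equation}

The module $S$ is simple and projective over $\cU_0(\fl)$. It is the only simple $\cU_0(\fl)$-module killed by $\fm$, because $W_I\cdot\nu\subseteq\nu+pX(T)$. Hence $\cU_0(\fl)_\fm=\End(S)$. For a finite dimensional $P_{(r)}$-module $X$ the number
$$\rk X=\frac{1}{\dim S}\sum_i(-1)^i\dim\HH_i(\fu,X)_\fm$$
is therefore an integer. It is additive in exact sequences. By Theorem \ref{kostant}, for $\nu'\in\nu+pX(T)$,
\begin{equation}\label{rkweyl}
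\rk\chi(\nu')=\prod_{\alpha\in\Phi_I^+}\frac{\langle\nu'+\rho,\alpha^\vee\rangle/p}{\langle\rho,\alpha^\vee\rangle}.
\end{equation}

We wish to cancel the factor $S$ from $J(X)$, and then to argue as one does for a module of dimension prime to $p$. The next lemma makes this possible. Let $\Lambda=\bigwedge\fu^{(1)}$, with generators in homological degree one and zero differential. By an \textit{equivariant} dg module over a dg algebra with $P$-action, we mean a dg module with a compatible action of $P_{(r)}$.

\begin{lemma}\label{morita}
There is an exact $k$-linear functor $\Psi$ from equivariant dg $\Lambda$-modules to complexes of $P_{(r)}$-modules with the following properties.
\begin{enumerate}
\item $\HH_\bullet(\Psi D)\cong S\otimes\HH_\bullet(D)$ naturally, and $\Psi(k)$ is quasi-isomorphic to $S$.
\item $\Psi(D\otimes N)\cong\Psi(D)\otimes N$ if $\Lambda$ acts trivially on $N$.
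\item For every finite dimensional $P_{(r)}$-module $X$ there is a finite dimensional $D$ such that $\Psi(D)$ is quasi-isomorphic to $J(X)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Consider the Koszul dg algebras
$$\cR=\cU(\fp)\otimes{\textstyle\bigwedge}\fp^{(1)},\qquad\cA=\cU(\fl)_\fm\otimes{\textstyle\bigwedge}\fp^{(1)},$$
where the differential sends $x\in\fp^{(1)}$ to the image of $x^p-x^{[p]}$. The group $P$ acts on both. The map $\cR\to\cU_0(\fp)$ is a quasi-isomorphism, and $\Lambda$ is a $P$-stable graded-central subalgebra of $\cA$. If we forget the group action, then $\cA=(\cU(\fl)_\fm\otimes\bigwedge\fl^{(1)})\otimes\Lambda$. So $\HH_\bullet(\cA)=\End(S)\otimes\Lambda$.

A finite dimensional $P_{(r)}$-module $X$ is an equivariant $\cR$-module. It has an equivariant semifree resolution $\widetilde X$, generated by one finite dimensional $P_{(r)}$-module in each degree $\ge0$. Indeed, at each stage the homology to be killed is finite dimensional, so it is covered by a finite dimensional module of cycles. Since $\widetilde X$ is also a free resolution over $\cU(\fp)$, the complex $\cA\otimes_\cR\widetilde X=\cU(\fl)_\fm\otimes_{\cU(\fp)}\widetilde X$ is equivariantly quasi-isomorphic to $J(X)$.

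Let $Q$ be the restriction of $\St$ to $P$, twisted by the character $\nu-(p-1)\rho$ of $P$. It is projective over $\cU_0(\fp)$, and $Q/\fu Q\cong S$. Put
$$E=\cA\otimes_\cR\widetilde Q,\qquad\Psi(D)=E\otimes_\Lambda D.$$
As $E$ is free as a graded $\Lambda$-module, $\Psi$ is exact, and (2) is clear.

If we forget the group action, then $\widetilde Q$ is a direct summand up to homotopy of some $\cR^n$, because $Q$ is projective. The following three natural maps are isomorphisms when $\widetilde Q$ is replaced by $\cR$, and hence they are isomorphisms as they stand:
\begin{gather*}
\HH_\bullet(\cA)\otimes_{\cU_0(\fp)}Q\to\HH_\bullet(E),\qquad
\HH_\bullet(E)\otimes_\Lambda\HH_\bullet(D)\to\HH_\bullet(\Psi D),\\
\HH_\bullet\Hom_\cA(E,C)\to\Hom_{\cU_0(\fp)}(Q,\HH_\bullet C).
\end{gather*}
Here $C$ is any dg $\cA$-module. The first map gives $\HH_\bullet(E)=S\otimes\Lambda$, with $\HH_0(E)=S$ as a $P_{(r)}$-module. The second then gives (1). In particular, $\Psi$ preserves quasi-isomorphisms.

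For (3), let $C$ be a bounded truncation of $\cA\otimes_\cR\widetilde X$ with the same homology, and put $D=\Hom_\cA(E,C)$. This is an equivariant dg $\Lambda$-module, as $\Lambda$ is central. By the third isomorphism, $\HH_\bullet(D)=\Hom_\fl(S,\HH_\bullet C)$. The evaluation map $\Psi(D)\to C$ is equivariant, and on homology it is the isomorphism $S\otimes\Hom_\fl(S,\HH_\bullet C)\to\HH_\bullet(C)$.

Finally, $D$ has finite dimensional homology. We truncate it from below, take an equivariant semifree resolution over $\Lambda$ as above, and truncate this from above. The result is finite dimensional and quasi-isomorphic to $D$.
\end{proof}

\begin{prop}\label{rank}
Let $M$ be a finite dimensional $G_{(r)}$-module whose composition factors have highest weights in $W\cdot\nu+pX(T)$. If $p\nmid\rk M$, then $V_{G_{(r)}}(M)=\cV_r(I)$.
\end{prop}

\begin{proof}
One inclusion follows from Proposition \ref{linkage}. For the other, take $D$ as in Lemma \ref{morita}(3) for $X=M$. By Lemma \ref{morita}(1), its Euler characteristic is $\rk M$.

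The algebra $\Lambda$ is a graded cocommutative Hopf algebra, with $\fu^{(1)}$ primitive. So we can form $D\otimes D^*$, and the composite of the unit $k\to D\otimes D^*$ with the trace $D\otimes D^*\to k$ is multiplication by $\rk M$. Hence $k$ is a direct summand of $D\otimes D^*$, and $\Psi(k)$ is a direct summand of $\Psi(D\otimes D^*)$.

Filter $D^*$ by the powers of the augmentation ideal of $\Lambda$. This gives a finite filtration of $\Psi(D\otimes D^*)$ with subquotients $\Psi(D)\otimes N$, where each $N$ is a finite dimensional complex of $P_{(r)}$-modules. By (\ref{tensor}) and (\ref{Jsupport}),
$$V_{P_{(r)}}(S)\subseteq V_{P_{(r)}}(\Psi D)=V_{P_{(r)}}(J(M))\subseteq V_{G_{(r)}}(M).$$

The simple $G_{(r)}$-modules extend to $G$, so every $G$-conjugate of $M$ has the same composition factors as $M$, and hence the same rank. Therefore $V_{G_{(r)}}(M)$ contains $G\cdot V_{P_{(r)}}(S)$, which is $\cV_r(I)$ by (\ref{VS}).
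\end{proof}

For dominant $\lambda$, let $\mathcal{B}_r(\lambda)$ be the block of $Dist(G_{(r)})$ containing $L(\lambda)$. Its support variety is the union of the support varieties of its finite dimensional modules. As for finite groups, we say that such a module $M$ has \textit{height zero} if $v_p(\dim M)$ is minimal among all modules in the block.

\begin{thm}\label{block}
Let $G$ be simple and simply connected, and let $p$ be very good. Let $\lambda$ be dominant, let $m$ be the least integer with $\Phi_{\lambda,m}\ne\Phi$, and choose $I$ so that $\Phi_{\lambda,m}$ is conjugate to $\Phi_I$. If $m\le r$, then the support variety of $\mathcal{B}_r(\lambda)$ is
$$\{\ub\in C_r(\fg)\mid\beta_{r-m}\in G\cdot\fu_I,\text{ and }\beta_i=0\text{ for }i>r-m\}.$$
Every module of height zero in $\mathcal{B}_r(\lambda)$ has this support variety.
\end{thm}

When $m>r$ the block is that of the $r$-th Steinberg module, and its variety is $\{0\}$.

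\begin{proof}
The index of $\mathbb{Z}\Phi$ in $X(T)$ is prime to $p$. So by \cite[II.9.22]{J1}, the block contains exactly the simple modules with highest weight in $W\cdot\lambda+p^mX(T)$.

If $m>1$, write $\lambda=(p-1)\rho+p\lambda'$. The modules in $\mathcal{B}_r(\lambda)$ are then the $\St\otimes N^{(1)}$ with $N$ in $\mathcal{B}_{r-1}(\lambda')$, and $\St\otimes N^{(1)}$ has height zero exactly when $N$ does. By Proposition \ref{steinberg} we may thus assume that $m=1$.

Choose $\nu$ as above, and let $c=\dim\chi(\nu)$, a non-zero integer. For $\nu'\in\nu+pX(T)$, Weyl's dimension formula and (\ref{rkweyl}) give
$$\frac{\dim\chi(\nu')}{c}=\rk\chi(\nu')\prod_{\alpha\in\Phi^+\setminus\Phi_I}\frac{\langle\nu'+\rho,\alpha^\vee\rangle}{\langle\nu+\rho,\alpha^\vee\rangle}.$$
The product lies in $1+p\mathbb{Z}_{(p)}$. By Proposition \ref{linkage}, $\dim M/c\equiv\rk M$ modulo $p\mathbb{Z}_{(p)}$ for every $M$ in the block. Since $\rk\chi(\nu)=1$, some module in the block has rank prime to $p$. So the modules of height zero are exactly those of rank prime to $p$. Now apply Propositions \ref{linkage} and \ref{rank}, together with (\ref{borel}).
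\end{proof}

\section{Results for induced modules}

We return to a general $G$ satisfying the standard hypotheses, and put $I_0=\Pi$.

\begin{thm}\label{main}
Let $\lambda$ be dominant and let $1\le s\le r$. Assume that
\begin{enumerate}
\item for $1\le j<s$ we have $\Phi_{\lambda,j}=\Phi_{I_j}$ with $I_j\subseteq\Pi$;
\item either $s=r$, or $\Phi_{\lambda,s+1}$ is empty.
\end{enumerate}
Choose $I_s\subseteq I_{s-1}$ such that $\Phi_{\lambda,s}$ is $W_{I_{s-1}}$-conjugate to $\Phi_{I_s}$. Then
$$V_{G_{(r)}}(\HH^0(\lambda))=G\cdot\{\ub\in C_r(\fn)\mid\beta_{r-j}\in\fu_{I_j}\text{ for }1\le j\le s\}.$$
\end{thm}

\begin{proof}
The set $I_s$ exists by (A), applied to $L_{I_{s-1}}$. We argue by induction on $s$.

Let $s=1$. If $r=1$ the statement is \cite[Theorem 6.2.1]{NPV}. Otherwise $\Phi_{\lambda,2}$ is empty. Choose $\nu'\in W\cdot\lambda$ with $\Phi_{\nu',1}=\Phi_{I_1}$, and choose $\nu\in\nu'+pX(T)$ as in Section 4. The character of $\HH^0(\lambda)$ is $\pm\chi(\nu')$, and all numerators in (\ref{rkweyl}) are prime to $p$. So the integer $\rk\HH^0(\lambda)$ is prime to $p$, and Proposition \ref{rank} applies.

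Let $s>1$, and put $I=I_1$ and $L=L_I$. Write $\lambda=\nu+p\mu$, where $\langle\nu+\rho,\alpha^\vee\rangle=p$ for $\alpha\in I$. Then $\langle\lambda+\rho,\alpha^\vee\rangle=p\langle\mu+\rho,\alpha^\vee\rangle$ for all $\alpha\in\Phi_I$. So $\mu$ is dominant for $L$, and $\Phi_{\mu,j}\cap\Phi_I=\Phi_{\lambda,j+1}$. The induction hypothesis thus applies to $L$, $\mu$, $r-1$ and $s-1$.

By (\ref{AH}), $\HH^0_I(\lambda)\cong\HH^0_I(\nu)\otimes\HH^0_I(\mu)^{(1)}$. Proposition \ref{steinberg} now gives
$$V_{L_{(r)}}(\HH^0_I(\lambda))=L\cdot\{\ub\in C_r(\fn\cap\fl_I)\mid\beta_{r-j}\in\fu_{I_j}\cap\fl_I\text{ for }1\le j\le s\}.$$
The variety of $\HH^0_I(\lambda)$ over $(P_I)_{(r)}$ is the preimage of this set in $C_r(\fp_I)$. Corollary \ref{levi} completes the proof.
\end{proof}

We can now answer the question of \cite[Remark 4.2]{So1}.

\begin{cor}\label{question}
Let $G$, $\lambda$ and $m\le r$ be as in Theorem \ref{block}.
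\begin{enumerate}
\item If $m=r$ or $\Phi_{\lambda,m+1}$ is empty, then $\HH^0(\lambda)$ and $\mathcal{B}_r(\lambda)$ have the same support variety.
\item If $p\ge h$, $m<r$, and $\Phi_{\lambda,m+1}$ contains a simple root, then they do not.
\end{enumerate}
\end{cor}

\begin{proof}
For (1), compare Theorem \ref{block} with the case $s=m$ of Theorem \ref{main}.

In (2), Lemma \ref{upper} and (\ref{rankone}) show that $\beta_{r-m-1}$ is not regular for any $\ub$ in the variety of $\HH^0(\lambda)$. But the variety of the block contains the tuple with $\beta_{r-m-1}$ regular nilpotent and all other entries zero.
\end{proof}

The second case occurs whenever $r\ge2$ and $G$ has rank at least two, for example when $\lambda$ is $p^2-1$ times a fundamental weight.

Because Theorem \ref{main} holds for arbitrarily large $r$, it also applies to finite groups. If $p\ge h$, then $\Phi_{\lambda,2}$ is empty for every restricted weight $\lambda$. By Quillen stratification, the next result then determines the support variety of $\HH^0(\lambda)$ over every $G(\mathbb{F}_q)$. Comparisons of this kind for smaller weights, or for larger primes, are due to Carlson, Lin and Nakano \cite{CLN} and to Friedlander \cite{F}.

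\begin{cor}\label{finite}
Let $p\ge h$. Suppose that $\lambda$ is dominant, $\Phi_{\lambda,2}$ is empty, and $\Phi_{\lambda,1}$ is conjugate to $\Phi_I$. Let $g_i=\exp(x_i)$, $1\le i\le n$, be a basis of an elementary abelian subgroup of $U(k)$. Then the rank variety of $\HH^0(\lambda)$ over this subgroup is
$$\{(a_1,\ldots,a_n)\in k^n\mid a_1x_1+\cdots+a_nx_n\in G\cdot\fu_I\}.$$
\end{cor}

\begin{proof}
Since $p\ge h$, the map $\exp:\fn\to U$ is an isomorphism for the Baker--Campbell--Hausdorff group law \cite{So2}. So the $x_i$ commute, and $(t_i)\mapsto\exp(\sum t_ix_i)$ is a homomorphism $\mathbb{G}_a^n\to G$. Let $u_{i,j}$ be the usual generators of $Dist(\mathbb{G}_a^n)$, and choose $r$ so that those with $j\ge r$ act as zero on $\HH^0(\lambda)$.

Put $\beta_{r-1-j}=\sum_ia_i^{1/p^j}x_i$. Both $\sum a_i(g_i-1)$ and $d\exp_{\ub}(u_{r-1})$ act as $\sum_{i,j}a_iu_{i,j}$, up to polynomials in the $u_{i,j}$ with no constant or linear terms. By \cite[Lemma 6.4]{SFB2}, one acts freely if and only if the other does. Now use Theorem \ref{main} with $s=1$, and (\ref{borel}).
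\end{proof}

\section{The group $SL_3$}

In this section $p$ is odd, and we work with $GL_3$ in order to include $p=3$. Let $P_i$, $L_i$, $\fu_i$ and $\HH^0_i$ refer to the simple root $\alpha_i$, for $i=1,2$. Write $\cV^i_j=\cV_r(\{\alpha_i\},\ldots,\{\alpha_i\})$, with $j$ entries. For dominant $\lambda$ put
$$a=\langle\lambda+\rho,\alpha_1^\vee\rangle,\qquad b=\langle\lambda+\rho,\alpha_2^\vee\rangle.$$

By (\ref{AH}) and Proposition \ref{steinberg}, we may assume that $p$ does not divide both $a$ and $b$. Theorem \ref{main} then shows that the variety of $\HH^0(\lambda)$ is $C_r(\fg)$ if $p\nmid ab(a+b)$. It is $\cV^1_{\min(r,v_p(a))}$ if $p\mid a$, and $\cV^2_{\min(r,v_p(b))}$ if $p\mid b$. One case remains.

\begin{thm}\label{sl3}
Suppose that $p\nmid ab$ and $p\mid a+b$. Put $a'=\lfloor a/p\rfloor$ and $b'=\lfloor b/p\rfloor$. Let $j\le r$ be the largest integer such that $p^{j-1}$ divides both $a'$ and $b'+1$, or divides both $a'+1$ and $b'$. Then
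$$V_{G_{(r)}}(\HH^0(\lambda))=\begin{cases}\cV^2_j&\text{if }a'=0,\\ \cV^1_j&\text{if }b'=0,\\ \cV^1_j\cup\cV^2_j&\text{otherwise.}\end{cases}$$
\end{thm}

We first set up some notation. Write $a=a_0+pa'$, and write $\lambda-a_0\alpha_1=\nu+p\mu$ with $\langle\mu,\alpha_1^\vee\rangle=a'$ and $\langle\mu,\alpha_2^\vee\rangle=b'$. Then
$$\langle\nu+\rho,\alpha_1^\vee\rangle=-a_0,\qquad\langle\nu+\rho,\alpha_2^\vee\rangle=p.$$
So $\nu$ is as in Section 4, with $P=P_2$, $\fu=\fu_2$ and $S=\HH^0_2(\nu)$. As $p$ is odd, Corollary \ref{inverse} applies to $\nu$, both for $P_2\subset G$ and for the Borel subgroup of $L_1$.

Let $E=\HH^0_1(\mu)$ and $E'=\HH^0_1(\mu-\rho)\otimes k_\rho$. There is an exact sequence of $B$-modules
$$0\to k_{-\alpha_1}\otimes E'\xrightarrow{\ \iota\ }E\to k_\mu\to0.$$
We also have the familiar exact sequence for $SL_2$,
\begin{equation}\label{sl2}
0\to M\to\HH^0_1(\lambda)\to M'\to0,
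\end{equation}
in which
\begin{align*}
M&=\HH^0_1(\nu+a_0\alpha_1)\otimes\HH^0_1(\mu)^{(1)}\cong\Rind_B^{P_1}(k_\nu\otimes E^{(1)})[1],\\
M'&=\HH^0_1(\nu+p\rho)\otimes\HH^0_1(\mu-\rho)^{(1)}\cong\Rind_B^{P_1}(k_\nu\otimes E'^{(1)}).
\end{align*}
Finally, let $\nabla_i(n)$ be the restriction to $U$ of an $n$-dimensional module $\HH^0_i(\cdot)$.

\begin{lemma}\label{dichotomy}
Suppose that $a'b'\ne0$. Let $\ub\in C_r(\fn)$ with $\beta_{r-1}\in\fu_1\cap\fu_2$, and suppose that $\HH^0(\lambda)$ is free at $\ub$. Then either $\nabla_1(a')^{(1)}$ and $\nabla_2(b'+1)^{(1)}$ are both free at $\ub$, or $\nabla_1(a'+1)^{(1)}$ and $\nabla_2(b')^{(1)}$ are both free at $\ub$.
\end{lemma}

\begin{proof}
\textit{Step 1.} Let $\zeta_1:k\to k_{-p\alpha_1}[2]$ be the class for $B\cap L_1$ which restricts to the polynomial generator $x_1\in\HH^2(\mathbb{G}_a,k)$ of the root subgroup. We inflate it to $B$. Together with $\iota$ it gives a morphism
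$$\phi:k_\nu\otimes E'^{(1)}\to k_\nu\otimes E^{(1)}[2].$$
This is non-zero on the first Frobenius kernel of the root subgroup. By Corollary \ref{inverse} for $L_1$, it induces a non-zero class in $\Ext^1_{L_1}(M',M)$.

The simple restricted $\mathfrak{sl}_2$-modules of dimensions $p-a_0$ and $a_0$ are not isomorphic, and $\Ext^1$ between them is the twisted natural module. So, by the Lyndon--Hochschild--Serre spectral sequence, $\Ext^1_{L_1}(M',M)$ embeds in
$$\Hom_{SL_2}(\HH^0(a'-1)\otimes\HH^0(1),\HH^0(a'))\cong k.$$
Thus the class of (\ref{sl2}) is induced from $c\phi$ for some scalar $c$.

Let $\cE$ be the cone of $c\phi$, shifted by $-1$. Then $\Rind_B^G\cE\cong\HH^0(\lambda)$. By Corollary \ref{inverse} and (\ref{Jsupport}), $\Rind_B^P\cE$ is free at $\ub$. In other words, $\kappa=\Rind_B^P(c\phi)$ becomes an isomorphism in the stable category of $k[u]/(u^p)$.

\textit{Step 2.} We now describe $\kappa$. Inducing $1\otimes c\zeta_1:k_\nu\to k_{\nu-p\alpha_1}[2]$ to $P_{(1)}B$ gives a morphism $\tilde\zeta:S\to S\otimes k_{-p\alpha_1}[2]$. Since $\Rind_B^Pk_{-\alpha_1}\cong\fu$, this is adjoint to a morphism $\zeta:S\to S\otimes\fu^{(1)}[2]$ over $P$.

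Put $N=\ind_B^PE$ and $N'=\ind_B^PE'$; the higher derived functors vanish here. Let $\pi:\fu\otimes N'\to N$ be multiplication of sections on $P/B\cong\mathbb{P}^1$, followed by $\iota$. By the tensor identity, $\kappa$ is the composite
$$S\otimes N'^{(1)}\xrightarrow{\ \zeta\otimes1\ }S\otimes\fu^{(1)}\otimes N'^{(1)}[2]\xrightarrow{\ 1\otimes\pi\ }S\otimes N^{(1)}[2].$$

We claim that $\tilde\zeta$ restricts on $B$ to a multiple of $1_S\otimes\zeta_1$. The module $S$ is projective over $(B\cap L_2)_{(1)}$, with endomorphism ring $k$. The restricted cohomology of the abelian algebra $\fu$ is $\bigwedge\fu^*\otimes\mathrm{Sym}(\fu^{*(1)})$, and the center of $\fl_2$ has no invariants in $\bigwedge^{i}\fu^*$ for $i>0$. So $\Ext^i_{B_{(1)}}(S,S)$ is $k$, $0$ and $\fu^{*(1)}$ for $i=0,1,2$. We have $\HH^2(B,k_{-\alpha_1})=0$ and $\Hom_B(\fu,k_{-\alpha_1})\cong k$. Hence $\Ext^2_B(S,S\otimes k_{-p\alpha_1})$ has dimension at most one. The class $1_S\otimes\zeta_1$ is non-zero on the root subgroup of $-\alpha_1$, and the claim follows.

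\textit{Step 3.} Restrict everything to $U$, and let $K$ be the cone of $\zeta_1:k[-2]\to k$. As $p$ is odd, $\zeta_1\otimes1_K=0$; this is an observation of Carlson \cite{C}. Indeed, the composite of $K=k\otimes K\to K\otimes K$ with the projection onto the symmetric square is a quasi-isomorphism, so the first map is split.

If $c_i$ is the $(-\alpha_1)$-coordinate of $\beta_i$, then $\zeta_1$ pulls back along $\exp_{\ub}$ to $\sum c_i^px_{i+1}\in\HH^2(\mathbb{G}_{a(r)},k)$ (see \cite[\S 1]{SFB1}). Since $c_{r-1}=0$, this restricts to zero on $k[u]/(u^p)$. So $K$ is not free at $\ub$. By (\ref{VS}), neither is $S$.

Let $z$ span the kernel of $\fu\to k_{-\alpha_1}$, and put $\sigma=\pi(z\otimes-):N'\to N$. This is an injective map of $U$-modules. By Step 2, $\tilde\zeta\otimes1_K=0$. So $\zeta\otimes1_K$ factors through the inclusion of $kz$ in $\fu$, by way of some $\eta:S\otimes K\to S\otimes K[2]$. Therefore
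$$\kappa\otimes1_K=\eta\otimes\sigma^{(1)}=(1\otimes\sigma^{(1)})(\eta\otimes1)=(\eta\otimes1)(1\otimes\sigma^{(1)}).$$
The left side is invertible in the stable category of $k[u]/(u^p)$, by Step 1 and (\ref{tensor}). So $1\otimes\sigma^{(1)}$ has a left and a right inverse there. Thus $S\otimes K\otimes(\operatorname{coker}\sigma)^{(1)}$ is free at $\ub$. By (\ref{tensor}), so is $(\operatorname{coker}\sigma)^{(1)}$.

\textit{Step 4.} As a section of $\cL(-\alpha_1)$ on $\mathbb{P}^1$, the element $z$ has a single simple zero, at the base point. So the image of $\sigma$ consists of the sections of $\cL(E)$ which vanish at the base point and map to zero in $\cL(\mu)$. Since $\dim N-\dim N'=a'+b'+1$, we get an exact sequence of $U$-modules
$$0\to\operatorname{coker}\sigma\to\nabla_1(a'+1)\oplus\nabla_2(b'+1)\to k\to0.$$
The two components of the last map have kernels $\nabla_1(a')$ and $\nabla_2(b')$.

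After a Frobenius twist, the last map is a stable isomorphism over $k[u]/(u^p)$. As $k$ is indecomposable, one summand is free, and the other maps to $k$ with free kernel. This is the assertion.
\end{proof}

\begin{proof}[Proof of Theorem \ref{sl3}]
Put $j'=\min(r,1+v_p(b'+1))$. The module $\HH^0_2(\nu+p\mu)$ has dimension $p(b'+1)$. By (\ref{rankone}), the $G$-saturation of its variety is $\cV^2_{j'}$.

If $a'=0$, then $j=j'$, and (\ref{sl2}) gives $\HH^0(\lambda)\cong\Rind_B^Gk_{\nu+p\mu}[1]$. The result follows from Lemma \ref{upper}, Theorem \ref{kostant} and (\ref{Jsupport}). The case $b'=0$ follows by the graph automorphism. Assume from now on that $a'b'\ne0$.

For $\ub\in C_r(\fn)$, let $l_i$ be the least $l\ge0$ with $\beta_{r-1-l}\notin\fu_i$, or $\infty$ if there is none. Thus $\cV^i_j$ is the $G$-saturation of the set where $l_i\ge j$. Commuting elements of $\fn$ have proportional images in $\fn/[\fn,\fn]$. So if $l_1$ and $l_2$ are both finite, they are equal. By (\ref{rankone}), when $l_i\ge1$ and $n\ge1$,
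\begin{equation}\label{digits}
\nabla_i(n)^{(1)}\text{ is free at }\ub\iff l_i\le v_p(n).
\end{equation}

Suppose first that $\ub\notin\cV^1_j\cup\cV^2_j$. If $\beta_{r-1}$ is regular, then $\HH^0(\lambda)$ is free at $\ub$ by Proposition \ref{linkage}. Otherwise every conjugate of $\ub$ in $C_r(\fn)$ has $1\le l_1=l_2<j$. By symmetry we may assume that $p^{j-1}$ divides $a'$ and $b'+1$.

By (\ref{sl2}), $\HH^0(\lambda)$ is built by cones and shifts from the images under $\Rind_B^G$ of
$$k_\nu\otimes E'^{(1)},\qquad k_{\nu-p\alpha_1}\otimes E'^{(1)},\qquad k_{\nu+p\mu}.$$
The first two images are free at $\ub$ by (\ref{digits}) and Lemma \ref{upper}. The third has support in $\cV^2_{j'}\subseteq\cV^2_j$. So $\HH^0(\lambda)$ is free at $\ub$.

Conversely, let $\ub\in C_r(\fn)$ have $l_1\ge j$ or $l_2\ge j$. If one of the $l_i$ is zero, the other is infinite, so that $\ub$ lies in $C_r(\fu_1)$ or in $C_r(\fu_2)$. Conjugating by the corresponding Levi subgroup, we can move $\beta_{r-1}$ into $\fu_1\cap\fu_2$. So we may assume that $l_1,l_2\ge1$.

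Suppose that $\HH^0(\lambda)$ is free at $\ub$. By Lemma \ref{dichotomy} and (\ref{digits}), $l_1$ and $l_2$ have a common finite value $l\le r-1$, and $p^l$ divides both $a'$ and $b'+1$, or both $a'+1$ and $b'$. Then $j\ge l+1$, a contradiction.
\end{proof}

\begin{remark}
Let $r\ge2$, $a+b=p^2$ and $p\nmid a$. All of these weights have the same systems $\Phi_{\lambda,j}$. By Theorem \ref{sl3}, the variety of $\HH^0(\lambda)$ is $\cV^2_2$ if $a<p$, it is $\cV^1_2$ if $b<p$, and otherwise it is the whole of $\cV^1_1=\cV^2_1$. These three varieties are different: $\fu_1$ and $\fu_2$ are not conjugate, and only the last variety contains tuples with $\beta_{r-2}$ regular. So the hypotheses of Theorem \ref{main} cannot simply be dropped, and a formula valid for all weights of all groups would have to involve the $p$-adic digits of $\lambda$.
\end{remark}

\end{document}
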